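\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,cite}
\usepackage[margin=1in]{geometry}

\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill\QED\medskip}

\begin{document}
\title{A Short Proof of the Duality of AF Relay MAC and BC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the duality, due to Jafar and Gomadam, between multiple access (MAC) and broadcast channels (BC) that operate through layers of amplify and forward (AF) relays with a sum power constraint on each hop. The proof covers any number of hops, users and relay antennas, and every choice of relay matrices. It rests on one observation. As far as second moments are concerned, a hop with channel ${\bf H}$, transmit power $P$ and unit noise behaves like a noiseless hop with channel ${\bf H}+{\bf W}/\sqrt{P}$, where ${\bf W}$ has independent standard Gaussian entries. The network thus becomes a product of random matrices, the dual network becomes the transposed product, and the relay scaling constants cancel without being computed. After a change of power variables, the relay MAC and BC are an ordinary one hop MAC and BC with the same gains, whose duality we prove directly.
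\end{abstract}

\section{Introduction}
Reversing a Gaussian network often leaves its capacity unchanged. The basic multiuser example is due to Jindal, Vishwanath and Goldsmith \cite{JVG}: the capacity region of a scalar Gaussian BC is the union, over all divisions of its power among the users, of the capacity regions of the MAC with the same gains. Results of this kind allow a downlink to be designed by solving an uplink problem.

Jafar and Gomadam \cite{JG} found that this relationship survives the insertion of AF relays, provided that each hop keeps its transmit power when the network is reversed. This is far from obvious. Relay noise accumulates in a different order in the two directions, the BC receivers see different amounts of it, and the MAC relays must be rescaled whenever the users redistribute their power. The proof in \cite{JG} is written out for two users and for two and three hops. It substitutes the power constraints into the noise variances one at a time, checks an identity between the resulting expressions, and then matches a corner of the MAC pentagon to the boundary of the BC region. With three hops the expressions have ten terms for the MAC and seven for each BC receiver. With $M$ hops the latter number is $2^M-1$.

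The result was developed further by Jafar, Gomadam and Huang \cite{JGH}, and extended to multiple antenna terminals by Gomadam and Jafar \cite{GJ} and by Rong and Khandaker \cite{RK}. Liu, Lau and Liu \cite{LLL}, who describe these proofs as brute force computations, give the simplest earlier argument that we know, in a more general setting with linear constraints and colored noise. They first impose a single constraint on the whole network, reduce it to a one hop interference network, and apply a covariance transformation and a duality theorem for such networks. To return to per-hop constraints they introduce a family of rescaled dual networks, with one scale parameter for each relay layer.

Our objective is a proof in which no noise variance is expanded, no auxiliary network-wide constraint is introduced, and no scale parameters have to be found. We move the noise and the power constraint of each hop into a random perturbation of its channel matrix. Reciprocity then reduces to the rule for transposing a product. The complete proof consists of Theorem \ref{thm:normal}, its specializations (\ref{eq:mac}) and (\ref{eq:bc}), and Appendix \ref{app:dual}. The only results it takes from the literature are the capacity regions of the scalar Gaussian MAC and BC. Sections \ref{sec:opt} and \ref{sec:mimo} contain two by-products that the proof does not use.

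Some ingredients have earlier sources. Absorbing the relay power constraint into the noise, so that the channel is insensitive to the scale of the relay matrix, is an idea of \cite{JG}. The second order equivalence of multiplicative noise and additive noise under a signal to noise ratio (SNR) constraint is known in networked control; see Elia \cite{Elia} and Silva and Pulgar \cite{SP}. Lemma \ref{lem:onehop} is the one hop duality of \cite{JVG}, which we reprove by the usual minimum power calculation. Our contribution is the representation of an AF network by a matrix product that is transposed under reversal, and the resulting reduction to one hop.

\section{Single User AF Relay Channel}\label{sec:ptp}
The main idea is already visible with a single user. We allow the input and output to be vectors, so that the same model will serve for the MAC and the BC.

\subsection{Channel Model}
There are $M$ hops, with fixed real channel matrices ${\bf H}_1,\dots,{\bf H}_M$ and total transmit powers $P_1,\dots,P_M>0$. The input ${\bf t}_1={\bf x}$ has mean zero and covariance ${\bf Q}$, where $\Tr\,{\bf Q}=P_1$. The received and transmitted vectors are
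\begin{equation}\label{eq:model}
{\bf r}_m={\bf H}_m{\bf t}_m+{\bf n}_m\quad(1\le m\le M),\qquad
{\bf t}_{m+1}=\kappa_m{\bf A}_m{\bf r}_m\quad(1\le m<M),
\end{equation}
and the output is ${\bf y}={\bf r}_M$. The noises ${\bf n}_m\sim\mathcal N(0,{\bf I})$ are independent of each other and of ${\bf x}$. The relay matrix ${\bf A}_m$ is nonzero and block diagonal, with one block for each relay in layer $m$. The layers may have different sizes. The constants $\kappa_m>0$ are determined in turn by the power constraints
\begin{equation}\label{eq:power}
\E\|{\bf t}_m\|^2=P_m .
\end{equation}
They exist because $\E\|{\bf A}_m{\bf r}_m\|^2\ge\Tr({\bf A}_m{\bf A}_m^T)>0$. As in \cite{JG}, the relay gains are set from the nominal input powers and then held fixed, and capacity refers to the resulting Gaussian channel from ${\bf x}$ to ${\bf y}$.

The \emph{dual network} traverses the hops in the order $M,\dots,1$. Hop $m$ has channel ${\bf H}_m^T$ and keeps the power $P_m$. Layer $m$ applies $\kappa_m'{\bf A}_m^T$, where the $\kappa_m'$ are determined by the power constraints of the dual network.

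\subsection{Normalized Form}
Let ${\bf W}_m$ be a matrix of the same size as ${\bf H}_m$ with independent $\mathcal N(0,1)$ entries. Take these matrices independent of each other and of ${\bf x}$, and define
\begin{equation}\label{eq:Z}
\widetilde{\bf H}_m={\bf H}_m+\frac{{\bf W}_m}{\sqrt{P_m}},\qquad
{\bf Z}=\widetilde{\bf H}_M{\bf A}_{M-1}\widetilde{\bf H}_{M-1}\cdots{\bf A}_1\widetilde{\bf H}_1 .
\end{equation}
The matrix ${\bf Z}$ involves neither ${\bf Q}$ nor the $\kappa_m$. It serves only to compute variances; the actual channels remain deterministic.

\begin{theorem}\label{thm:normal}
Let $\kappa=\kappa_1\cdots\kappa_{M-1}$. The output of the network (\ref{eq:model}) is ${\bf y}=\kappa\,\E[{\bf Z}]\,{\bf x}+\boldsymbol\nu$, where $\boldsymbol\nu$ is zero mean Gaussian, independent of ${\bf x}$, and has covariance
\begin{equation}\label{eq:cov}
\kappa^2\left(\E[{\bf Z}{\bf Q}{\bf Z}^T]-\E[{\bf Z}]\,{\bf Q}\,\E[{\bf Z}]^T\right).
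\end{equation}
\end{theorem}

\begin{proof}
By independence, $\E[{\bf Z}]={\bf H}_M{\bf A}_{M-1}\cdots{\bf A}_1{\bf H}_1$. Hence ${\bf y}$ has the stated form, with $\boldsymbol\nu$ a linear function of the noises. It remains to show that $\E[{\bf y}{\bf y}^T]=\kappa^2\E[{\bf Z}{\bf Q}{\bf Z}^T]$.

Feed ${\bf x}$ into a second network that has the same relay gains $\kappa_m{\bf A}_m$, the channels $\widetilde{\bf H}_m$, and no additive noise. Its output is $\kappa{\bf Z}{\bf x}$. Suppose that its input $\widetilde{\bf t}_m$ to hop $m$ has the same second moment matrix ${\bf S}$ as ${\bf t}_m$, which is true for $m=1$. Then $\Tr\,{\bf S}=P_m$ by (\ref{eq:power}). Since ${\bf W}_m$ is independent of $\widetilde{\bf t}_m$ and $\E[{\bf W}_m{\bf S}{\bf W}_m^T]=(\Tr\,{\bf S})\,{\bf I}$, the output of that hop has second moment matrix
\[
\E[\widetilde{\bf H}_m{\bf S}\widetilde{\bf H}_m^T]
={\bf H}_m{\bf S}{\bf H}_m^T+\frac{\Tr\,{\bf S}}{P_m}\,{\bf I}
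={\bf H}_m{\bf S}{\bf H}_m^T+{\bf I}
=\E[{\bf r}_m{\bf r}_m^T].
\]
Both networks next apply $\kappa_m{\bf A}_m$, so the hypothesis passes to hop $m+1$. At $m=M$ the display says that $\kappa{\bf Z}{\bf x}$ and ${\bf y}$ have the same second moment matrix, as required.
\end{proof}

\subsection{Reciprocity of the Point to Point Channel}
The matrices ${\bf W}_m^T$ also have independent $\mathcal N(0,1)$ entries, so we may use them to form the product (\ref{eq:Z}) for the dual network. Because each hop keeps its power, that product is
\begin{equation}\label{eq:transpose}
\widetilde{\bf H}_1^T{\bf A}_1^T\cdots\widetilde{\bf H}_{M-1}^T{\bf A}_{M-1}^T\widetilde{\bf H}_M^T={\bf Z}^T .
\end{equation}
If the input and output are scalars, ${\bf Z}$ is a scalar $Z$, and Theorem \ref{thm:normal} gives the SNR $(\E Z)^2/\Var\,Z$ in both directions. This is the reciprocity of \cite[Theorem 2]{JG}, for any number of hops.

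\section{AF Relay MAC and BC}\label{sec:models}
\subsection{Symbol Definitions and Notation}
Now let there be $K$ single antenna users at one end of the network and a single antenna base station at the other. Thus ${\bf H}_1$ has $K$ columns, ${\bf H}_M$ has one row, and ${\bf Z}=(Z_1,\dots,Z_K)$ is a row vector. Put
\[
s_k=(\E Z_k)^2,\qquad v_k=\Var\,Z_k,\qquad {\bf A}=({\bf A}_1,\dots,{\bf A}_{M-1}).
\]
We write $C(x)=\frac12\log_2(1+x)$, and $\Delta=\{{\bf q}\in\mathbb R_+^K:\sum_kq_k=1\}$.

\subsection{$K$ User AF Relay MAC and BC Models}
In the MAC the users send independent inputs with powers ${\bf p}=(p_1,\dots,p_K)\in P_1\Delta$, so ${\bf Q}=\mathrm{diag}({\bf p})$. By Theorem \ref{thm:normal}, user $k$ is received with power $\kappa^2p_ks_k$ in noise of variance $\kappa^2\sum_jp_jv_j$. The network is therefore a scalar Gaussian MAC with
\begin{equation}\label{eq:mac}
\mathrm{SNR}_k=\frac{p_ks_k}{\sum_jp_jv_j}.
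\end{equation}

The BC is the dual network, and its source has power $P_M$. Let $\kappa'=\prod_m\kappa'_m$. By Theorem \ref{thm:normal} and (\ref{eq:transpose}), receiver $k$ sees signal power $\kappa'^2P_Ms_k$ and noise variance $\kappa'^2P_Mv_k$. This variance includes the receiver's own unit noise, so $v_k>0$. The network is therefore a scalar Gaussian BC in which receiver $k$ has SNR
\begin{equation}\label{eq:bc}
\gamma_k=\frac{s_k}{v_k}.
\end{equation}

The capacity regions of these scalar channels are classical \cite[Chapters 4 and 5]{EK}. A Gaussian MAC with SNRs $\rho_1,\dots,\rho_K$ has the region
\[
\mathcal M(\rho_1,\dots,\rho_K)=\Big\{{\bf R}\in\mathbb R_+^K:\ \sum_{k\in S}R_k\le C\Big(\sum_{k\in S}\rho_k\Big)\ \text{for all }S\subseteq\{1,\dots,K\}\Big\}.
\]
A Gaussian BC whose users are numbered so that $\gamma_1\ge\dots\ge\gamma_K$ has the region
\[
\mathcal B(\gamma_1,\dots,\gamma_K)=\bigcup_{\boldsymbol\alpha\in\Delta}\Big\{{\bf R}\in\mathbb R_+^K:\ R_k\le C\Big(\frac{\alpha_k\gamma_k}{1+\gamma_k\sum_{j<k}\alpha_j}\Big)\ \text{for all }k\Big\}.
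\]
The latter holds whatever the correlation between the receivers' noises, since the capacity region of a BC depends only on its marginal channels. We denote the regions of the two relay networks by
\[
\mathcal C^{MAC}({\bf A},{\bf p})=\mathcal M(\mathrm{SNR}_1,\dots,\mathrm{SNR}_K),\qquad
\mathcal C^{BC}({\bf A}^T)=\mathcal B(\gamma_1,\dots,\gamma_K).
\]

\section{Relay Optimization for Parallel AF Relay MAC}\label{sec:opt}
Before turning to duality, we note that (\ref{eq:mac}) also yields the optimal two hop relay gains without Lagrange multipliers. Let $M=2$, ${\bf H}_1=(f_{ik})$, ${\bf H}_2=(g_i)$ and ${\bf A}_1=\mathrm{diag}(d_i)$. For fixed ${\bf p}$ define
\[
\lambda_i=1+\sum_kp_kf_{ik}^2+P_2g_i^2,\qquad
{\bf a}_k=\Big(\sqrt{P_2p_k/\lambda_i}\;g_if_{ik}\Big)_i .
\]

\begin{theorem}\label{thm:opt}
Suppose that some ${\bf a}_k$ is nonzero. Every rate vector achievable on the two hop MAC is achievable with relay gains of the form
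\begin{equation}\label{eq:d}
d_i=\frac{g_i}{\lambda_i}\sum_kc_kp_kf_{ik},\qquad c_1,\dots,c_K\in\mathbb R .
\end{equation}
The largest rate of user $k$ is $C(\|{\bf a}_k\|^2)$. The sum capacity is $C(\rho^\star)$, where $\rho^\star$ is the largest eigenvalue of the $K\times K$ matrix $({\bf a}_j^T{\bf a}_k)$.
\end{theorem}

Appendix \ref{app:opt} contains the proof. For $K=2$, taking $(c_1,c_2)$ proportional to $(\sin\theta,\cos\theta)$ gives the family of \cite[Theorem 3]{JG}, and the two capacities are those of \cite[Theorems 4 and 5]{JG}.

\section{Duality Relationships in AF Relay Networks}
\subsection{Duality of AF Relay MAC and BC}
The following is the duality theorem of Jafar and Gomadam in its general form.

\begin{theorem}\label{thm:dual}
For any number of hops, users and relay antennas, and for every choice ${\bf A}$ of relay matrices,
\begin{equation}\label{eq:dual}
\mathcal C^{BC}({\bf A}^T)=\bigcup_{{\bf p}\ge0,\ p_1+\dots+p_K=P_1}\mathcal C^{MAC}({\bf A},{\bf p}).
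\end{equation}
In each network the relay matrices are scaled so that hop $m$ carries power $P_m$.
\end{theorem}

The proof is given in Appendix \ref{app:dual}. For $K=2$ and $M=2$ with single antenna relays, the inclusion $\supseteq$ is \cite[Theorem 7]{JG} and the equality is \cite[Theorem 8]{JG}. The case $K=2$, $M=3$ is \cite[Theorem 9]{JG}, and general $M$ is the multihop statement made in that paper. The three hop quantities computed there are $\Delta_b^{[k]}=P_1P_2P_3\,v_k$ and $\Delta_m=P_2P_3\sum_kp_kv_k$ in our notation, which explains the identity between them.

Transposition preserves the block structure of the relay matrices. We may therefore take the union of (\ref{eq:dual}) over all ${\bf A}$, and conclude that the regions with optimized relays coincide. So do their convex hulls, if time sharing is allowed.

\subsection{Capacity Region of the AF Relay BC}
The proof also describes the common region explicitly. Discard the users with $\gamma_k=0$, whose rate is zero, and number the others so that $\gamma_1\ge\dots\ge\gamma_K$. For ${\bf R}\in\mathbb R_+^K$ put
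\begin{equation}\label{eq:F}
b_k=2^{2R_k},\qquad \sigma_k=(b_k-1)\prod_{j>k}b_j,\qquad F({\bf R})=\sum_k\frac{\sigma_k}{\gamma_k}.
\end{equation}
Then both sides of (\ref{eq:dual}) equal $\{{\bf R}:F({\bf R})\le1\}$. A point with $F({\bf R})=1$ is achieved on the MAC by taking $p_k$ proportional to $\sigma_k/s_k$.

\subsection{Generalized Duality with Multiple Antenna Terminals}\label{sec:mimo}
Theorem \ref{thm:normal} allows vector inputs and outputs, so it also gives a signal to interference and noise ratio (SINR) duality of the kind established in \cite{RK,LLL}. Let independent streams $l=1,\dots,L$ be sent along unit vectors ${\bf u}_l$ and received with unit filters ${\bf w}_l$. Put $\phi_{lj}=1$ if stream $j\ne l$ is left uncancelled when stream $l$ is decoded, and $\phi_{lj}=0$ otherwise. In the dual network ${\bf u}_l$ and ${\bf w}_l$ exchange roles and the matrix $(\phi_{lj})$ is transposed.

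\begin{theorem}\label{thm:mimo}
If stream powers with sum $P_1$ give positive SINRs $\tau_1,\dots,\tau_L$, then there are stream powers with sum $P_M$ that give the same SINRs in the dual network.
\end{theorem}

Appendix \ref{app:mimo} contains the proof.

\section{Conclusion}
An AF network with a power constraint on each hop is described by the mean and the variance of one product of random matrices, and the dual network is described by the transposed product. Consequently the relay MAC and BC differ from their one hop counterparts only in how the users' powers are parametrized.

We have worked with real signals. For complex signals, take the noises and the ${\bf W}_m$ circularly symmetric with unit variance entries, and use conjugate transposes. With $s_k=|\E Z_k|^2$, $v_k=\E|Z_k-\E Z_k|^2$, $C(x)=\log_2(1+x)$ and $b_k=2^{R_k}$, the proof of Theorem \ref{thm:dual} is unchanged. For multiple antenna terminals, Theorem \ref{thm:mimo} concerns SINRs only, and we make no claim about a converse for capacity.

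\appendix
\section{Appendix}
\subsection{Proof of Theorem \ref{thm:dual}}\label{app:dual}
Change the power variables to
\[
q_k=\frac{p_kv_k}{\sum_jp_jv_j}.
\]
The $v_k$ are positive and do not depend on ${\bf p}$. Hence ${\bf p}\mapsto{\bf q}$ is a bijection from $P_1\Delta$ onto $\Delta$, whose inverse takes $p_k$ proportional to $q_k/v_k$. By (\ref{eq:mac}) and (\ref{eq:bc}),
\[
\mathrm{SNR}_k=q_k\gamma_k .
\]
Thus (\ref{eq:dual}) is exactly the following one hop statement.

\begin{lemma}[\cite{JVG}]\label{lem:onehop}
For $\gamma_1\ge\dots\ge\gamma_K\ge0$, we have $\mathcal B(\gamma_1,\dots,\gamma_K)=\bigcup_{{\bf q}\in\Delta}\mathcal M(q_1\gamma_1,\dots,q_K\gamma_K)$.
\end{lemma}

\begin{proof}
A user with $\gamma_k=0$ has rate zero on both sides and need not be given power, so assume $\gamma_K>0$. In the notation (\ref{eq:F}), we show that both sides equal $\{F\le1\}$.

For the BC, put $T_k=\alpha_1+\dots+\alpha_k$ and $T_0=0$. The constraint on $R_k$ reads
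\[
T_k\ge b_kT_{k-1}+\frac{b_k-1}{\gamma_k}.
\]
Iterating gives $1=T_K\ge F({\bf R})$. Conversely, equality at every step defines $\alpha_k\ge0$ with sum $F({\bf R})$. If $F({\bf R})\le1$, add the surplus to $\alpha_K$.

For the MAC, the constraint for a set $S$ reads $\prod_{k\in S}b_k-1\le\sum_{k\in S}q_k\gamma_k$. Telescoping, and using $b_j\ge1$, we get
\begin{equation}\label{eq:tele}
\prod_{k\in S}b_k-1=\sum_{k\in S}(b_k-1)\prod_{j\in S,\,j>k}b_j\ \le\ \sum_{k\in S}\sigma_k,
\end{equation}
with equality when $S$ has the form $\{k,\dots,K\}$. If $F({\bf R})\le1$, choose ${\bf q}\in\Delta$ with $q_k\ge\sigma_k/\gamma_k$ for all $k$. Then (\ref{eq:tele}) gives all the constraints. Conversely, if the constraints hold for some ${\bf q}\in\Delta$, the equality cases of (\ref{eq:tele}) give $e_k:=\sum_{j\ge k}(q_j\gamma_j-\sigma_j)\ge0$. Summation by parts yields
\[
1-F({\bf R})=\sum_k\frac{q_k\gamma_k-\sigma_k}{\gamma_k}
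=\frac{e_1}{\gamma_1}+\sum_{k\ge2}\Big(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\Big)e_k\ \ge\ 0 ,
\]
which proves the lemma, and with it Theorem \ref{thm:dual}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}\label{app:opt}
Here $Z_k$ is a sum of independent terms, one for each relay, and
\[
s_k=\Big(\sum_id_ig_if_{ik}\Big)^2,\qquad
v_k=\frac1{P_1P_2}\sum_id_i^2\,(1+P_1f_{ik}^2+P_2g_i^2).
\]
Hence $\sum_kp_kv_k=\sum_id_i^2\lambda_i/P_2$. With $u_i=\sqrt{\lambda_i}\,d_i$, equation (\ref{eq:mac}) becomes
\[
\mathrm{SNR}_k=\frac{({\bf a}_k^T{\bf u})^2}{\|{\bf u}\|^2}.
\]
If all these SNRs vanish, only the zero rate vector is achieved. Otherwise, project ${\bf u}$ onto the span of the ${\bf a}_k$, a standard step in beamforming (see, for example, \cite{JLD}). The numerators are unchanged, and the denominator strictly decreases unless ${\bf u}$ was already in the span. The vectors in the span correspond to the gains (\ref{eq:d}). Finally, the maximum of $\mathrm{SNR}_k$ is $\|{\bf a}_k\|^2$ by the Cauchy--Schwarz inequality. The maximum of $\sum_k\mathrm{SNR}_k$ is the largest eigenvalue of $\sum_k{\bf a}_k{\bf a}_k^T$, which equals $\rho^\star$.\hfill\QED

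\subsection{Proof of Theorem \ref{thm:mimo}}\label{app:mimo}
Put $Z_{lj}={\bf w}_l^T{\bf Z}{\bf u}_j$, $s_l=(\E Z_{ll})^2$ and $G_{lj}=\Var\,Z_{lj}+\phi_{lj}(\E Z_{lj})^2$. For stream powers ${\bf p}$, Theorem \ref{thm:normal} with ${\bf Q}=\sum_jp_j{\bf u}_j{\bf u}_j^T$ gives
\[
\tau_l=\frac{p_ls_l}{({\bf G}{\bf p})_l}.
\]
By (\ref{eq:transpose}), the same formula holds in the dual network with ${\bf G}^T$ in place of ${\bf G}$. All entries of ${\bf G}$ are positive. Indeed, for ${\bf Q}=P_1{\bf u}_j{\bf u}_j^T$ the noise at filter $l$ has variance $\kappa^2P_1\Var\,Z_{lj}$, and this is at least $1$.

We finish with the classical argument for interference limited networks \cite{ZF}. By Perron's theorem, the spectral radius of a matrix with positive entries is an eigenvalue with a positive eigenvector, and no other eigenvalue has one. Let ${\bf D}=\mathrm{diag}(\tau_l/s_l)$. Since ${\bf D}{\bf G}{\bf p}={\bf p}$ and ${\bf p}$ is positive, ${\bf D}{\bf G}$ has spectral radius $1$. So does ${\bf D}{\bf G}^T=({\bf G}{\bf D})^T$. Hence ${\bf D}{\bf G}^T{\bf p}'={\bf p}'$ for some positive ${\bf p}'$, which we scale to have sum $P_M$. These powers give the SINRs $\tau_l$ in the dual network.\hfill\QED

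\end{document}
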